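\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage,algorithm,algorithmic,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Sig}{\bm{\Sigma}}
\newcommand{\Del}{\bm{\Delta}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\logdet}{logdet}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Nearly Linear Time Algorithm for the Log Determinant\\ of a Kernel Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that the log determinant of a Gaussian process covariance matrix on $n$ points in fixed dimension can be computed deterministically in nearly linear time. The points are arbitrary. The kernel is any radial function that is positive definite in all dimensions, such as the Gaussian kernel or a Mat\'ern kernel of any smoothness. The running time is polylogarithmic in the condition number and in the inverse of the additive error, so we obtain the determinant itself to high relative accuracy. The algorithm also supports insertions and deletions of points in polylogarithmic worst-case time. As consequences, kernel linear systems can be solved in nearly linear time, and posterior means and variances can be evaluated in polylogarithmic time. The proof rests on a decay bound for the inverse of a kernel matrix whose rate depends only logarithmically on the noise level and not at all on the positions of the points.
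\end{abstract}

\section{Introduction}

A main reason to compute the determinant of a large symmetric positive definite (SPD) matrix is Gaussian process regression, known in spatial statistics as kriging~\cite{RW06}. If the observations $\m y\in\R^n$ have covariance matrix $\m A$, then twice their negative log-likelihood is, up to an additive constant,
\[
\logdet(\m A)+\m y^\top\m A^{-1}\m y .
\]
Fitting a model requires many evaluations of this expression, and each costs $O(n^3)$ operations with the Cholesky factorization.

With this application among their motivations, Boutsidis, Drineas, Kambadur, Kontopoulou and Zouzias~\cite{BDKKZ17} analyzed a randomized algorithm for $\logdet(\m A)$. Its cost is proportional to the number of nonzero entries times the condition number. They observed that a logarithmic dependence on the condition number is possible for diagonally dominant matrices~\cite{HEB14} but appears difficult beyond that class. Covariance matrices are a bad case for their bound, since they are dense, ill-conditioned, and far from diagonally dominant. In this paper we treat them directly.

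\begin{definition}\label{def:kernel}
A \emph{Schoenberg function} is a function $\varphi(u)=\int_{[0,\infty)}e^{-tu}\,d\mu(t)$, where $\mu$ is a probability measure.
\end{definition}

\noindent By Schoenberg's theorem~\cite{Sch38}, these are exactly the continuous functions with $\varphi(0)=1$ for which $\varphi(\|\m x-\m x'\|_2^2)$ is a positive semidefinite kernel in every dimension. They give the Gaussian, exponential, powered exponential, Mat\'ern and rational quadratic kernels, with any length scale, and all products and mixtures of these.

\begin{definition}\textsc{[Kernel LogDet problem]}\label{def:problem}
The input consists of a Schoenberg function $\varphi$, parameters $\sigma,\eps\in(0,1]$, and $n\le N$ observations $(\m x_i,\sigma_i,y_i)$ with
\[
\m x_i\in\{0,\dots,2^b-1\}^d,\qquad \sigma\le\sigma_i\le 1/\sigma,\qquad |y_i|\le1/\sigma .
\]
Let $\m K_{ik}=\varphi(\|\m x_i-\m x_k\|_2^2)$, $\Sig=\diag(\sigma_1^2,\dots,\sigma_n^2)$ and $\m A=\m K+\Sig$. Compute $\logdet(\m A)$ and $\m y^\top\m A^{-1}\m y$, each with additive error at most $\eps$.
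\end{definition}

\noindent The class of kernels is invariant under scaling, so the integer grid only says that coordinates have $b$ bits. Points may repeat, cluster, or lie on curves and surfaces. The capacity $N$ matters only when points are inserted; otherwise take $N=n$. All our bounds are in terms of
\[
L=d+b+\log\frac{2N}{\sigma\eps}.
\]
Time means bit operations on a random access machine. We assume that $\varphi$ can be evaluated to $O(L)$ bits, at rational arguments of $O(L)$ bits, in time $L^{O(1)}$. The measure $\mu$ need not be known.

\subsection{Our contributions}

Our main result is the following theorem. Its constants are absolute, and in particular do not depend on the kernel.

\begin{theorem}\label{thm:main}
The Kernel LogDet problem can be solved deterministically in time $n\,L^{O(d)}$. Moreover, both answers can be maintained under insertions and deletions of observations, with worst-case time $L^{O(d)}$ per update.
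\end{theorem}

\noindent For fixed $d$, the first bound is nearly linear in the number of points, although $\m A$ has $n^2$ nonzero entries. The error is $\eps$ rather than $\eps n$, so the algorithm finds $\det(\m A)$ within a factor $e^{\pm\eps}$.

The noise term $\Sig$ is not essential. If $\m K$ has condition number at most $\kappa$, then its eigenvalues are at least $1/\kappa$, and adding $\eps/(n\kappa)$ to its diagonal changes the log determinant by at most $\eps$. Thus $\logdet(\m K)$ can be computed with error $\eps$ in time
\[
n\,\bigl(d+b+\log(n\kappa/\eps)\bigr)^{O(d)} .
\]

Section~\ref{sec:dynamic} derives the other basic computations from Theorem~\ref{thm:main}. A posterior mean, a posterior variance, or an entry of $\m A^{-1}$ costs $L^{O(d)}$. Solving a linear system with $\m A$, multiplying by its Cholesky factor, or sampling the determinantal point process defined by $\m K$ costs $nL^{O(d)}$. We also prove that well-separated blocks of $\m A^{-1}$ have numerical rank $L^{O(d)}$ for every point set.

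When $L$ is polylogarithmic in $n$, the running time is $n^{1+o(1)}$ for all $d=o(\log n/\log\log n)$. Section~\ref{sec:limits} shows that under the Strong Exponential Time Hypothesis (SETH) this cannot be extended to all $d=O(\log n)$.

The main new ingredient is Lemma~\ref{lem:decay}. If the kernel is a mixture of Gaussians $e^{-\|\m x-\m x'\|_2^2/\ell_r^2}$ with all lengths $\ell_r\le\ell$, it gives
\begin{equation}\label{eq:introdecay}
\bigl|(\m A^{-1})_{ik}\bigr|\le\frac{4}{\sigma^2}\exp\left(-\frac{\|\m x_i-\m x_k\|_2}{\ell\sqrt{\log(12n/\sigma^2)}}\right)
\end{equation}
for every point set. The algorithm starts from $\Sig$ and adds the Gaussian components of the kernel in order of increasing length. When it reaches length $\ell$, the current inverse has range about $\ell$ by~\eqref{eq:introdecay}, and everything still to be added is smooth on that scale. It is therefore enough to keep a banded matrix on a grid of spacing about $\ell$.

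The logarithmic factors in our bounds are large and have not been optimized. We report no experiments.

\subsection{Related Work}

The closest results are those of Sch\"afer, Sullivan and Owhadi~\cite{SSO21} and of Sch\"afer, Katzfuss and Owhadi~\cite{SKO21}. They compute sparse approximate Cholesky factors of a kernel matrix or of its inverse, and hence its log determinant, in time as low as $O(n\log^{2d}(n/\eps))$. Their guarantees concern Green's functions of elliptic boundary value problems of integer order, sampled without noise at roughly equally spaced points. Beyond that setting they give numerical evidence. Where their theorems apply, their logarithmic factors are smaller than ours. Theorem~\ref{thm:main} needs no assumption on spacing, allows arbitrary diagonal noise, covers fractional and infinite smoothness, and is dynamic. To our knowledge, no nearly linear bound was known for arbitrary point sets and length scales, even for the Gaussian or the exponential kernel in the plane.

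For general SPD matrices, the algorithm of~\cite{BDKKZ17} combines a truncated Taylor series with randomized trace estimation. It takes time about $\mathrm{nnz}(\m A)\,\kappa\,\eps^{-2}$ and has error $O(\eps n\log(7\kappa))$. Chebyshev and Lanczos variants replace $\kappa$ by $\sqrt\kappa$~\cite{HMS15,UCS17}, and low-rank preconditioners help when the spectrum decays quickly~\cite{CT26}. For diagonally dominant matrices, a chain of preconditioners gives error $\eps n$ in nearly linear time~\cite{HEB14}. We use both the Taylor series of~\cite{BDKKZ17} and the idea of a chain. However, our series converge in $O(L)$ terms, and our traces are traces of banded matrices, so no sampling is needed.

The fast multipole method and the fast Gauss transform multiply by a kernel matrix in nearly linear time~\cite{GR87,GS91}. Our polynomial bases come from this literature, as does the splitting of a kernel into Gaussians of different lengths~\cite{BM10,JG25}. Fast multiplication alone leaves a factor $\sqrt\kappa$ in the standard bounds for iterative methods. Hierarchical direct methods~\cite{Hac99,AFGHO16,MDHY17} avoid iteration, but their cost depends on the numerical ranks of certain blocks. For adjacent clusters these ranks can grow as a power of $n$ when $d\ge2$. For separated clusters one needs rank bounds for inverses and Schur complements. Such bounds have been proved for matrices arising from elliptic equations~\cite{BH03}, including interpolation with polyharmonic and related kernels~\cite{AFM23}. Corollary~\ref{cor:rank} gives a bound for the inverse for all Schoenberg functions.

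Conjugating by an exponential weight to prove decay of an inverse is the method of Combes and Thomas~\cite{CT73}. For a general banded SPD matrix the decay length is of order $\sqrt\kappa$~\cite{DMS84}. Lemma~\ref{lem:decay} does much better because conjugation multiplies the Fourier transform of a Gaussian by little more than a phase. Finally, integrating out a Gaussian field one scale at a time is the idea of the renormalization group (see, e.g.,~\cite{BGM04}). It also underlies multi-resolution models in statistics~\cite{Kat17}.

\section{Preliminaries}

\subsection{Notation}

Bold capitals denote matrices, $\|\cdot\|_2$ is the Euclidean or spectral norm, and logarithms are natural. We write $\m G_\ell$ for the $n\times n$ matrix with entries $\exp(-\|\m x_i-\m x_k\|_2^2/\ell^2)$, and set
\[
\Lambda=12N/\sigma^2,\qquad c=(\log\Lambda)^{-1/2}<1 .
\]
The working accuracy is $\eta=2^{-\lceil C_0L\rceil}$, for an absolute constant $C_0$ fixed in Section~\ref{sec:algorithm}. We assume that the numbers $\sigma_i^{-2}$ and $y_i$ are binary fractions with $O(L)$ bits. Rounding them to this form changes the answers by much less than $\eps$.

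For $\m a\in\R^d$ let $\m D_{\m a}=\diag(e^{\langle\m a,\m x_i\rangle})$. For a complex $n\times n$ matrix $\m M$ and $\alpha\ge0$, define the weighted norm
\[
\|\m M\|_{(\alpha)}=\max_{\|\m a\|_2\le\alpha}\|\m D_{\m a}\m M\m D_{\m a}^{-1}\|_2 .
\]
This norm is submultiplicative, nondecreasing in $\alpha$, and at least $\|\m M\|_2$. Conjugation multiplies the entry $(i,k)$ by $e^{\langle\m a,\m x_i-\m x_k\rangle}$, so
\begin{equation}\label{eq:entries}
\max_{i,k}|\m M_{ik}|\,e^{\alpha\|\m x_i-\m x_k\|_2}\;\le\;\|\m M\|_{(\alpha)}\;\le\;N\max_{i,k}|\m M_{ik}|\,e^{\alpha\|\m x_i-\m x_k\|_2}.
\end{equation}
In particular,
\begin{equation}\label{eq:gnorm}
\|\m G_\ell\|_{(\alpha)}\le e^{1/4}N\qquad\text{whenever }\alpha\ell\le1 .
\end{equation}

\subsection{Sums of Gaussians}

We first replace $\mu$ by a finite measure. Approximation by exponential sums is classical (see~\cite{BM10}). We need nonnegative weights, and the next lemma finds them from values of $\varphi$ alone. This step does not depend on the observations.

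\begin{lemma}\label{lem:sog}
In time $L^{O(1)}$ one can compute rational numbers $w_r\ge0$ with $\sum_rw_r=1$, and rational numbers $t_r>0$ with $|\log t_r|=O(\log(1/\eta))$, such that
\[
\Bigl|\varphi(u)-\sum_rw_re^{-t_ru}\Bigr|\le\eta\qquad\text{for all integers }0\le u\le d\,4^b .
\]
\end{lemma}

\begin{proof}
Let $f$ be analytic and bounded by $2$ in the right half-plane, and real on the real axis. Interpolate it at $k+1$ equally spaced nodes of $[a,2a]$. On this interval, Cauchy's estimate gives $|f^{(k+1)}|/(k+1)!\le2a^{-k-1}$, and the node polynomial is at most $k!\,(a/k)^{k+1}/4$ in absolute value. So the interpolation error is at most $2^{-k}$. The Lagrange basis polynomials are bounded by $\binom k0,\dots,\binom kk$, so the interpolation operator has norm at most $2^k$.

Take $k=\log_2(2/\eta)$ and $\gamma=\eta2^{-k}/16$. Let $u_1<\dots<u_M$ be the nodes of the dyadic intervals covering $[1,d4^b]$. We apply the previous paragraph to the difference between $\varphi$ and a candidate sum. It shows that error $8\gamma$ at the nodes implies error $\eta$ on $[1,d4^b]$. At $u=0$ both functions equal $1$.

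Each of the following operations changes $e^{-tu_i}$ by at most $\gamma$:
\begin{enumerate}
\item moving $t$ to the nearest point of an interval whose endpoints are powers of two and which contains $[\gamma/u_M,\log(1/\gamma)]$;
\item rounding $t$ to a grid that divides each dyadic subinterval into $1/\gamma$ equal parts;
\item replacing $e^{-tu_i}$, on each dyadic subinterval, by a rational polynomial $\pi_i(t)$ of degree $O(L)$, obtained by the same interpolation in the variable $t$.
\end{enumerate}
Let $Q$ be the convex hull of the points $(t,\pi_1(t),\dots,\pi_M(t))$, with $t$ in the grid. Averaging over $\mu$ gives a point of $Q$ whose last $M$ coordinates are within $3\gamma$ of the values $\varphi(u_i)$.

A linear function can be maximized over $Q$ in time $L^{O(1)}$, by isolating the critical points of $O(L)$ univariate polynomials. For a polytope with a polynomial time optimization procedure and vertices of polynomial encoding length, one can in polynomial time find a point in its intersection with a given box and express it as a convex combination of vertices~\cite[Theorems 6.4.9 and 6.5.11]{GLS88}. Evaluate the $\varphi(u_i)$ with error $\gamma$, and require the last $M$ coordinates to be within $4\gamma$ of the results. The convex combination supplies $w_r$ and $t_r$ with error at most $6\gamma$ at every node.
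\end{proof}

Put $\ell_r=t_r^{-1/2}$. The $r$-th Gaussian has \emph{level} $j$ if $2^j\le\ell_r<2^{j+1}$. Let $\m K_j$ be the sum of $w_r\m G_{\ell_r}$ over the Gaussians of level $j$. Fix $j_0\le0$ and $j_1\ge b$ such that all levels lie between them and $j_1-j_0=O(\log(1/\eta))$. Then
\begin{equation}\label{eq:sog}
\Bigl\|\m K-\sum_{j=j_0}^{j_1}\m K_j\Bigr\|_2\le N\eta .
\end{equation}

\subsection{Boxes and polynomials}

The \emph{boxes} of level $j$ are the cubes $2^j(\m z+[0,1)^d)$ for $\m z\in\Z^d$. The distance between boxes $\m z$ and $\m z'$ is $\|\m z-\m z'\|_\infty$. A matrix whose blocks are indexed by pairs of boxes has \emph{bandwidth} $R$ if its blocks vanish at distances greater than $R$.

Fix a degree $p$. We define a matrix $\m P_j$ with one row per observation and $(p+1)^d+1$ columns per box of level $j$. If $\m x_i$ lies in box $\m z$, then the entries of row $i$ in the columns of that box are
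\[
(2^{-j}\m x_i-\m z)^{\beta}\quad\text{for }\beta\in\{0,\dots,p\}^d,\qquad\text{followed by }y_i .
\]
All other entries of the row are zero. Empty boxes have zero columns and are not stored. A polynomial on a box restricts to a polynomial on each of its $2^d$ children, so
\begin{equation}\label{eq:nested}
\m P_{j+1}=\m P_j\m T_j .
\end{equation}
Here $\m T_j$ has one nonzero block for each child and its parent. That block is given by the binomial theorem, with a $1$ for the last column, and does not depend on the observations.

\begin{lemma}\label{lem:poly}
For a suitable $p=O(L)$ the following holds. For each level $j$ and each rational $0\le\tau\le1$ of $O(L)$ bits, there is a symmetric matrix $\m C$ of bandwidth $R_0=\lceil\sqrt{8\log(N/\eta)}\,\rceil$ such that
\[
\|\tau\m K_j-\m P_j\m C\m P_j^\top\|_{(\alpha)}\le\eta\qquad\text{for all }\alpha\le2^{-j-1}.
\]
The blocks of $\m C$ depend only on $\m z-\m z'$ and not on the observations. Their entries are binary fractions with $L^{O(1)}$ bits, and they can be computed in time $L^{O(d)}$.
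\end{lemma}

\begin{proof}
By~\eqref{eq:entries} it suffices to approximate each Gaussian of level $j$ with weighted entrywise error $\eta/N$. Points in boxes at distance greater than $R_0$ are at distance $2^jD$ for some $D\ge R_0\ge4$. Their weighted entry is at most $e^{-D^2/4+D/2}\le e^{-D^2/8}\le\eta/N$, so we replace it by zero.

For the other pairs of boxes the weight is at most $e^{\sqrt d(R_0+1)}=e^{O(L)}$. On such a pair the Gaussian is a product of $d$ factors $f(u-v)$. Here $u,v\in[0,1]$ are local coordinates and $f(w)=e^{-\theta(\zeta+w)^2}$, with $\zeta$ real and $0<\theta\le1$. Since $|f(w)|\le e^4$ for complex $|w|\le2$, the Taylor polynomial of $f$ of degree $p$ has error at most $e^42^{-p}$ on $[-1,1]$. The product of these polynomials has error at most $2de^42^{-p}$ once this number is below $1$, and it has degree at most $p$ in each local coordinate. So $p=O(L)$ suffices. The monomials are bounded by $1$, so the coefficients may be rounded to $O(L+d\log p)$ binary places. The construction is symmetric in the two boxes.
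\end{proof}

\section{High accuracy approximation for kernel matrices}\label{sec:main}

The algorithm is built on the following lemma. It says that the inverse of a short-range kernel matrix has short range, however the points are placed. We allow complex weights in order to control Taylor series, and a perturbation $\Del$ in order to absorb the errors of the algorithm.

\begin{lemma}\label{lem:decay}
Let $\ell>0$ and $0\le\alpha\le c/\ell$. Let
\[
\m M=\Sig+\sum_r\omega_r\m G_{\ell_r}+\Del,
\]
where $\ell_r\le\ell$, the complex weights satisfy $|\arg\omega_r|\le\pi/6$ and $\sum_r|\omega_r|\le2$, and $\|\Del\|_{(\alpha)}\le\sigma^2/4$. Then $\m M$ is invertible, and
\[
\|\m M^{-1}\|_{(\alpha)}\le4/\sigma^2\le\Lambda,\qquad\|\m M\|_{(\alpha)}\le\Lambda .
\]
\end{lemma}

\begin{proof}
Fix $\m a$ with $\|\m a\|_2\le\alpha$, a unit vector $\m v\in\mathbb C^n$, and an index $r$. Let $\bm\xi$ be normal with mean zero and covariance $2\ell_r^{-2}\m I_d$, so that $e^{-\|\m u\|_2^2/\ell_r^2}=\mathbb E\,e^{\ii\langle\bm\xi,\m u\rangle}$. Completing the square gives
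\[
e^{\langle\m a,\m u\rangle}e^{-\|\m u\|_2^2/\ell_r^2}
=e^{\ell_r^2\|\m a\|_2^2/4}\;\mathbb E\bigl[e^{-\ii\theta}e^{\ii\langle\bm\xi,\m u\rangle}\bigr],
\qquad\theta=\tfrac12\ell_r^2\langle\bm\xi,\m a\rangle .
\]
Substitute $\m u=\m x_i-\m x_k$, multiply by $\omega_r\bar v_iv_k$, and sum over $i$ and $k$. We obtain
\[
\operatorname{Re}\bigl(\omega_r\,\m v^*\m D_{\m a}\m G_{\ell_r}\m D_{\m a}^{-1}\m v\bigr)
=|\omega_r|\,e^{\ell_r^2\|\m a\|_2^2/4}\;
\mathbb E\Bigl[\cos(\arg\omega_r-\theta)\,\Bigl|\sum_kv_ke^{-\ii\langle\bm\xi,\m x_k\rangle}\Bigr|^2\Bigr].
\]
The cosine is nonnegative unless $|\theta|>\pi/3$. The variable $\theta$ is centered normal with variance $\ell_r^2\|\m a\|_2^2/2\le c^2/2$, so this event has probability at most $2e^{-1/c^2}=2/\Lambda$. The squared sum is at most $N$ by the Cauchy--Schwarz inequality. Hence the last display is at least
\[
-|\omega_r|\,e^{1/4}\cdot\frac{2N}{\Lambda}\;\ge\;-\frac{|\omega_r|\,\sigma^2}{4}.
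\]
The diagonal matrix $\Sig$ commutes with $\m D_{\m a}$. Summing over $r$ therefore gives
\[
\operatorname{Re}\bigl(\m v^*\m D_{\m a}\m M\m D_{\m a}^{-1}\m v\bigr)\ge\sigma^2-\frac{\sigma^2}2-\frac{\sigma^2}4=\frac{\sigma^2}4 .
\]
So all singular values of $\m D_{\m a}\m M\m D_{\m a}^{-1}$ are at least $\sigma^2/4$, which proves the first bound. For the second, \eqref{eq:gnorm} gives $\|\m M\|_{(\alpha)}\le\sigma^{-2}+2e^{1/4}N+1\le\Lambda$.
\end{proof}

\noindent Together with~\eqref{eq:entries}, the case $\Del=\m 0$ gives~\eqref{eq:introdecay}.

\subsection{Algorithm}\label{sec:algorithm}

We pass from $\Sig$ to $\Sig+\sum_j\m K_j$ one level at a time, and add each $\m K_j$ in $J$ portions of geometrically increasing size. Let $J=O(L)$ be the least integer with $(4/5)^{J-1}\le1/(2\Lambda)$, and set
\[
\tau_0=0,\qquad\tau_i=(4/5)^{J-i}\quad(1\le i\le J).
\]
A \emph{step} is a pair $(j,i)$ with $j_0\le j\le j_1$ and $1\le i\le J$. Number the steps $s=1,\dots,T$ in lexicographic order. For step $s=(j,i)$ define
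\[
\m E_s=(\tau_i-\tau_{i-1})\m K_j,\qquad\m A_s=\m A_{s-1}+\m E_s,\qquad\m A_0=\Sig .
\]
Let $\m C_s$ be the matrix that Lemma~\ref{lem:poly} provides for $\m E_s$.

Since $T=O(L\log(1/\eta))$, a large enough constant $C_0$ in the definition of $\eta$ ensures that
\begin{equation}\label{eq:eta}
10\,T\Lambda^4\eta\le\eps .
\end{equation}
Then $T=O(L^2)$. The number of Taylor terms and the bandwidth are
\[
q=\Bigl\lceil\log_2\frac{8\Lambda^3}{\eta}\Bigr\rceil=O(L),\qquad
R=\Bigl\lceil\frac{4J}{c}\log\frac{16\Lambda^4}{\eta}\Bigr\rceil=O(L^{5/2}).
\]
Note that $R\ge R_0$. Algorithm~\ref{alg} keeps one banded matrix $\m S$, which approximates $\m P_j^\top\m A_s^{-1}\m P_j$. The rounding in line 8 serves only to bound the lengths of the numbers. It is described in Section~\ref{sec:time}.

\begin{algorithm}[h!]
\begin{algorithmic}[1]
\STATE \textbf{INPUT}: the observations $(\m x_i,\sigma_i,y_i)$, the function $\varphi$, and the parameters $N,b,\sigma,\eps$.
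\STATE Compute the Gaussians of Lemma~\ref{lem:sog} and the matrices $\m C_1,\dots,\m C_T$.
\STATE Set $\m S=\m P_{j_0}^\top\Sig^{-1}\m P_{j_0}$ and $\lambda=\logdet(\Sig)$.
\FOR{$j=j_0,\dots,j_1$}
\FOR{each step $s$ of level $j$, in order}
\STATE $\lambda\leftarrow\lambda+\sum_{k=1}^q(-1)^{k+1}\tr\bigl((\m S\m C_s)^k\bigr)/k$
\STATE $\m S\leftarrow\sum_{k=0}^q(-\m S\m C_s)^k\,\m S$
\STATE Set the blocks of $\m S$ at distance greater than $R$ to zero, and round the others.
\ENDFOR
\STATE If $j<j_1$, set $\m S\leftarrow\m T_j^\top\m S\,\m T_j$.
\ENDFOR
\STATE \textbf{OUTPUT}: $\lambda$, and the last diagonal entry of the block of $\m S$ at the box $\m z=\m 0$.
\end{algorithmic}
\caption{Multiscale Log Determinant Computation}\label{alg}
\end{algorithm}

\subsection{Error bound}

We analyze the algorithm through symmetric $n\times n$ matrices $\m H_s$, which are never formed. Let $\m H_0=\Sig^{-1}$. For step $s=(j,i)$ put $\m F_s=\m P_j\m C_s\m P_j^\top$ and
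\[
\m H_s'=\sum_{k=0}^q(-\m H_{s-1}\m F_s)^k\,\m H_{s-1},\qquad
\m H_s=\Pi_j(\m H_s')+\bm\Theta_s .
\]
Here $\Pi_j$ sets an entry to zero if its two points lie in boxes of level $j$ at distance greater than $R$. The symmetric matrix $\bm\Theta_s$ represents rounding, and is zero in exact arithmetic.

If $\m S=\m P_j^\top\m H_{s-1}\m P_j$ before step $s$, then line 7 produces $\m P_j^\top\m H_s'\m P_j$. Each column of $\m P_j$ is supported in one box, so deleting blocks in line 8 is the same as applying $\Pi_j$. Line 10 replaces $\m P_j$ by $\m P_{j+1}$, by~\eqref{eq:nested}. By induction,
\begin{equation}\label{eq:state}
\m S=\m P_j^\top\m H_s\m P_j\quad\text{after step }s .
\end{equation}
By cyclicity of the trace, line 6 adds
\[
\lambda_s=\sum_{k=1}^q\frac{(-1)^{k+1}}{k}\tr\bigl((\m H_{s-1}\m F_s)^k\bigr).
\]
At level $j_1$ all points lie in the box $\m z=\m 0$, so the second output is $\m y^\top\m H_T\m y$.

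We measure errors in weighted norms whose rate drops slightly at each step:
\[
\alpha_0=\frac{c}{2^{j_0+1}},\qquad\alpha_s=\frac{c}{2^{j+1}}\Bigl(1-\frac{i}{2J}\Bigr)\quad\text{for }s=(j,i).
\]
For every step $s$ of level $j$, including the first,
\begin{equation}\label{eq:rates}
\alpha_{s-1}\le\frac{c}{2^{j+1}}\qquad\text{and}\qquad\alpha_{s-1}-\alpha_s=\frac{c}{4J\,2^j}.
\end{equation}
The rounding of Section~\ref{sec:time} preserves~\eqref{eq:state} and satisfies
\begin{equation}\label{eq:round}
\|\bm\Theta_s\|_{(\alpha_s)}\le\frac{\eta}{4\Lambda^2}.
\end{equation}

The next lemma shows that $\m H_s$ is the exact inverse of a matrix close to $\m A_s$. The errors of different steps add up and are not amplified.

\begin{lemma}\label{lem:step}
Each $\m H_s$ is invertible. With $\m B_s=\m H_s^{-1}$, for $1\le s\le T$,
\begin{align}
\|\m B_s-\m A_s\|_{(\alpha_s)}&\le2s\eta,\label{eq:inv}\\
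\bigl|\lambda_s-\logdet(\m B_s)+\logdet(\m B_{s-1})\bigr|&\le2\Lambda^2\eta .\label{eq:inc}
\end{align}
\end{lemma}

\begin{proof}
Inequality~\eqref{eq:inv} holds for $s=0$, because $\m B_0=\m A_0$. Assume it for $s-1$, where $s=(j,i)$. Abbreviate $\m B=\m B_{s-1}$, $\m H=\m H_{s-1}$, $\m F=\m F_s$ and $\alpha=\alpha_{s-1}$.

We first show that for every complex $\zeta$ with $|\zeta|\le2$,
\begin{equation}\label{eq:disc}
\|(\m B+\zeta\m F)^{-1}\|_{(\alpha)}\le\Lambda\qquad\text{and}\qquad\|\m B+\zeta\m F\|_{(\alpha)}\le\Lambda .
\end{equation}
By the induction hypothesis, Lemma~\ref{lem:poly} and~\eqref{eq:eta}, the matrix $\m B+\zeta\m F$ differs from $\m A_{s-1}+\zeta\m E_s$ by at most $2s\eta\le\sigma^2/8$ in the weighted norm. All Gaussians in $\m A_{s-1}+\zeta\m E_s$ have length less than $2^{j+1}$, and those of level below $j$ have weight $w_r$. There are two cases.
\begin{itemize}
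\item If $i\ge2$, a Gaussian of level $j$ has weight $w_r\tau_{i-1}(1+\zeta/4)$. This number has modulus at most $3w_r/2$ and argument at most $\pi/6$ in absolute value.
\item If $i=1$, then~\eqref{eq:gnorm} gives $\|\zeta\m E_s\|_{(\alpha)}\le2\tau_1e^{1/4}N\le\sigma^2/8$. We treat $\zeta\m E_s$ as part of the perturbation.
\end{itemize}
In both cases Lemma~\ref{lem:decay} applies with $\ell=2^{j+1}$, by~\eqref{eq:rates}, and gives~\eqref{eq:disc}.

The Taylor coefficients of $(\m B+\zeta\m F)^{-1}$ at $\zeta=0$ are the matrices $(-\m H\m F)^k\m H$. By~\eqref{eq:disc} and Cauchy's estimate,
\begin{equation}\label{eq:cauchy}
\|(\m H\m F)^k\m H\|_{(\alpha)}\le\Lambda2^{-k}.
\end{equation}
Hence $\|\m H_s'\|_{(\alpha)}\le2\Lambda$ and
\[
\|\m H_s'-(\m B+\m F)^{-1}\|_{(\alpha)}\le\Lambda2^{-q}\le\frac{\eta}{8\Lambda^2}.
\]
The entries removed by $\Pi_j$ belong to pairs of points at distance at least $2^jR$. Using both sides of~\eqref{eq:entries}, and then~\eqref{eq:rates},
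\[
\|\Pi_j(\m H_s')-\m H_s'\|_{(\alpha_s)}\le2N\Lambda\,e^{-(\alpha_{s-1}-\alpha_s)2^jR}=2N\Lambda\,e^{-cR/(4J)}\le\frac{\eta}{8\Lambda^2}.
\]
Adding~\eqref{eq:round}, we find $\|\m H_s-(\m B+\m F)^{-1}\|_{(\alpha_s)}\le\eta/(2\Lambda^2)$. Since $\|\m B+\m F\|_{(\alpha_s)}\le\Lambda$, a Neumann series shows that $\m H_s$ is invertible and that
\begin{equation}\label{eq:back}
\|\m B_s-(\m B+\m F)\|_{(\alpha_s)}\le\frac{\eta/2}{1-\eta/(2\Lambda)}\le\eta .
\end{equation}
Together with $\|\m F-\m E_s\|_{(\alpha_s)}\le\eta$ and the induction hypothesis, this proves~\eqref{eq:inv}.

We turn to~\eqref{eq:inc}. Each of the symmetric matrices $\m B$, $\m B+\m F$ and $\m B_s$ is within $\sigma^2/8$ of $\m A_{s-1}$ or $\m A_s$ in spectral norm. So its eigenvalues are at least $1/\Lambda$. For any two symmetric matrices with this property, Weyl's inequality gives
\begin{equation}\label{eq:weyl}
|\logdet(\m X)-\logdet(\m Y)|\le N\Lambda\,\|\m X-\m Y\|_2 .
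\end{equation}
By~\eqref{eq:cauchy} and $\|\m F\|_2\le\Lambda$, we have $\|(\m H\m F)^k\|_2\le\Lambda^22^{1-k}$. So $\m H\m F$ has spectral radius at most $1/2$, and
\[
\logdet(\m B+\m F)-\logdet(\m B)=\sum_{k=1}^\infty\frac{(-1)^{k+1}}{k}\tr\bigl((\m H\m F)^k\bigr).
\]
The terms with $k>q$ contribute at most $2N\Lambda^22^{-q}\le\eta$. By~\eqref{eq:back} and~\eqref{eq:weyl}, replacing $\m B+\m F$ by $\m B_s$ costs at most $N\Lambda\eta$. This proves~\eqref{eq:inc}.
\end{proof}

\begin{lemma}\label{lem:error}
The outputs of Algorithm~\ref{alg} are within $\eps/2$ of $\logdet(\m A)$ and $\m y^\top\m A^{-1}\m y$, respectively.
\end{lemma}

\begin{proof}
By~\eqref{eq:inv} and~\eqref{eq:sog}, $\|\m B_T-\m A\|_2\le(2T+N)\eta\le3T\Lambda\eta$. Summing~\eqref{eq:inc} over $s$ and applying~\eqref{eq:weyl},
\[
|\lambda-\logdet(\m A)|\le2T\Lambda^2\eta+3T\Lambda^3\eta .
\]
Also $\|\m y\|_2^2\le\Lambda$ and $\m H_T-\m A^{-1}=\m B_T^{-1}(\m A-\m B_T)\m A^{-1}$, so
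\[
|\m y^\top\m H_T\m y-\m y^\top\m A^{-1}\m y|\le3T\Lambda^4\eta .
\]
Both bounds are at most $\eps/2$ by~\eqref{eq:eta}.
\end{proof}

\subsection{Running time}\label{sec:time}

We first count arithmetic operations. Each level has at most $n$ nonempty boxes, which we keep in a balanced search tree. At the start of each step $\m S$ has bandwidth $R$, since line 10 does not increase the bandwidth. The products in lines 6 and 7 therefore have bandwidth at most $3qR$. One block row of these products is obtained by $2q$ successive multiplications by $\m C_s$ or $\m S$. This takes $q\cdot O(qR^2p^3)^d=O(L)^{9d+1}$ operations. Line 10 is cheaper. Over all boxes and steps, the main loop uses $n\cdot O(L)^{9d+3}$ arithmetic operations, not counting rounding.

To bound the bit complexity we must round $\m S$ while preserving~\eqref{eq:state}. This needs some care, because the columns of $\m P_j$ may be nearly dependent. Let $\m P_{\m z}$ be the submatrix of $\m P_j$ formed by the rows and columns of box $\m z$. Select observations in the box whose rows form a basis of the row space of $\m P_{\m z}$, and let $\m V_{\m z}$ consist of these rows. Then $\m P_{\m z}=\m Z_{\m z}\m V_{\m z}$, where the selected rows of $\m Z_{\m z}$ form an identity matrix.

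The selection takes time $L^{O(d)}$ per box. At level $j_0\le0$ all points of a box coincide, so it suffices to choose among the two observations with the smallest and largest $y_i$. At higher levels it suffices, by~\eqref{eq:nested}, to choose among the observations selected in the children. Ties are broken by a fixed rule.

After line 7, the block of $\m S$ at $(\m z,\m z')$ equals
\[
\m V_{\m z}^\top\m X\,\m V_{\m z'},\qquad\text{where}\quad\m X=\m Z_{\m z}^\top(\m H_s')_{\m z\m z'}\m Z_{\m z'} .
\]
Since $\m V_{\m z}$ and $\m V_{\m z'}$ have full row rank, exact rational linear algebra recovers $\m X$ from the block. For each block that is kept, we round the entries of $\m X$ to multiples of $\eta'$ and recompute the block. Here $\eta'$ is the largest power of two below $\eta e^{-\sqrt dR}/(4N\Lambda^2)$.

This has exactly the effect of changing the entries of $\Pi_j(\m H_s')$ in the selected rows and columns by at most $\eta'$ each. The change $\bm\Theta_s$ is symmetric, and it involves only pairs of points at distance at most $2^j\sqrt d(R+1)$. So~\eqref{eq:round} follows from~\eqref{eq:entries}.

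By Cramer's rule, the entries of $\m Z_{\m z}$ are at most $2^{L^{O(d)}}$ in absolute value, and $\|\m H_s'\|_2\le2\Lambda$. So after each step the entries of $\m S$ are binary fractions with $L^{O(d)}$ bits. Lines 6, 7 and 10 are carried out exactly, on numbers of length $L^{O(d)}$.

Finally, $\lambda$ is a sum of at most $N(T+1)$ terms: the numbers $\log\sigma_i^2$, and the contribution to line 6 of each diagonal block at each step. We round each term to a multiple of $\eta$, which adds an error of at most $\eps/2$ by~\eqref{eq:eta}. The total time is $nL^{O(d)}$. With Lemma~\ref{lem:error}, this proves the first part of Theorem~\ref{thm:main}.

\section{Updates, linear systems and prediction}\label{sec:dynamic}

Every step of Algorithm~\ref{alg} is local on the grid of its own level. One observation therefore influences only a few blocks at each level.

\subsection{The update algorithm and its running time}

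\begin{lemma}\label{lem:update}
The outputs of Algorithm~\ref{alg} can be maintained under insertions and deletions, with at most $N$ observations present, in worst-case time $L^{O(d)}$ per update.
\end{lemma}

\begin{proof}
We store the matrix $\m S$ before and after every step, the selected observations of every box, and the rounded terms of $\lambda$. In each box of level $j_0$ we keep the observations sorted by $y_i$. The matrices $\m C_s$ and $\m T_j$ do not depend on the observations.

Suppose that an observation at $\m x$ is inserted or deleted. At each level, the selection can change only in the box containing $\m x$. Say that the change to $\m S$ has radius $\rho$ if both indices of every changed block are within distance $\rho$ of that box. In line 3 one diagonal block changes by a rank-one matrix, so initially $\rho=0$. Lines 7 and 8 increase the radius by at most $3qR$, and the terms of line 6 that change lie within the same enlarged radius. Line 10 replaces $\rho$ by at most $\rho/2+1$. Each level has $J$ steps, so by induction $\rho\le3JqR+2$ at the start of every level and
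\[
\rho\le6JqR+2=O(L^{9/2})
\]
throughout. Thus only $L^{O(d)}$ block rows must be recomputed at each of the $T$ steps, each in time $L^{O(d)}$. We update $\lambda$ by subtracting the old terms and adding the new ones.

The resulting state is the one that Algorithm~\ref{alg} would compute from scratch on the current observations. In particular, errors do not accumulate over updates.
\end{proof}

\noindent This completes the proof of Theorem~\ref{thm:main}.

\subsection{Consequences}

\begin{corollary}\label{cor:apps}
In the setting of Definition~\ref{def:problem}, after preprocessing time $nL^{O(d)}$, the following can be computed with error at most $\eps$.
\begin{enumerate}
\item For any grid point $\m x$, the posterior mean $\m k^\top\m A^{-1}\m y$ and variance $1-\m k^\top\m A^{-1}\m k$, where $k_i=\varphi(\|\m x-\m x_i\|_2^2)$, in time $L^{O(d)}$.
\item Any entry of $\m A^{-1}\m y$ or of $\m A^{-1}$, in time $L^{O(d)}$. Hence $\m A^{-1}\m y$, with error in the Euclidean norm, in time $nL^{O(d)}$.
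\item The product of the Cholesky factor of $\m A$ with a vector $\m g\in[-1,1]^n$, in time $nL^{O(d)}$.
\item Using random bits, a sample $Y\subseteq\{1,\dots,n\}$ from the determinantal point process $\mathbb P[Y]\propto\gamma^{|Y|}\det(\m K_{YY})$, where $|\log\gamma|=O(L)$, in time $nL^{O(d)}$. Here the error is in total variation.
\end{enumerate}
\end{corollary}

\begin{proof}
We use Theorem~\ref{thm:main} with capacity $N+1$, and with $\sigma$ and $\eps$ replaced by sufficiently small numbers of the form $e^{-O(L)}$. This changes $L$ by a constant factor. Write $Q(\m y)=\m y^\top\m A^{-1}\m y$.

(1) Let $m$ and $v$ be the posterior mean and variance. By the Schur complement formula, inserting the observation $(\m x,1,y_*)$ increases the log determinant by $\log(1+v)$ and increases $Q$ by $(y_*-m)^2/(1+v)$. The choices $y_*=\pm1$ determine $v$ and $m$. We then delete the observation.

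(2) We have $(\m A^{-1}\m y)_i=\frac14\bigl(Q(\m y+\m e_i)-Q(\m y-\m e_i)\bigr)$, which takes a constant number of updates. A second copy of the structure, with $\m y=\m 0$, gives $(\m A^{-1})_{ik}=\frac14\bigl(Q(\m e_i+\m e_k)-Q(\m e_i-\m e_k)\bigr)$.

(3) Let $\m A=\m U\m U^\top$ with $\m U$ lower triangular. Insert the points in order into an empty structure. Before inserting $\m x_i$, approximate its posterior mean $m_i$ and variance $v_i$ by (1), and give it the value $y_i\approx m_i+(v_i+\sigma_i^2)^{1/2}g_i$. For the vector $\m y$ actually produced, $(\m U^{-1}\m y)_i=(y_i-m_i)/(v_i+\sigma_i^2)^{1/2}$. So each entry of $\m U^{-1}\m y-\m g$ reflects the error of one query only. Since $\|\m U\|_2\le\Lambda$, the values $y_i$ stay bounded by $2n\Lambda$, and $\m y$ is within $\eps$ of $\m U\m g$.

(4) Replace $\m K$ by $\m K+\nu\m I$ with $\nu=\eps/(2n\gamma)$. No weight decreases, and the total weight $\det(\m I+\gamma\m K)$ grows by a factor of at most $(1+\gamma\nu)^n$. So the distribution changes by at most $\eps/2$. Now decide the points one at a time. Let $Y_0$ be the accepted points and $W$ the undecided ones. The total weight of the sets $Y$ with $Y_0\subseteq Y\subseteq Y_0\cup W$ is $\gamma^{|Y_0|+|W|}$ times the determinant of the kernel matrix on $Y_0\cup W$, with noise variance $\nu$ on $Y_0$ and $\nu+1/\gamma$ on $W$. The probability of rejecting the next point is a ratio of two such quantities. A constant number of updates gives it with error $\eps/(2n)$.
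\end{proof}

Lemma~\ref{lem:decay} also gives the low-rank property of the inverse on which hierarchical matrix methods rely.

\begin{corollary}\label{cor:rank}
Let $X$ index the points in a cube of side $D$, and let $Y$ index the points at distance at least $D$ from that cube. Then $(\m A^{-1})_{XY}$ is within $\eps$, in spectral norm, of a matrix of rank $O(L)^{5d/2}$.
\end{corollary}

\begin{proof}
By~\eqref{eq:sog} and~\eqref{eq:eta}, we may replace $\m A$ by $\m A_T$ at a cost of $\eps/3$. Let $\ell=cD/\log(1/\eta)$. Write $\m A_T=\m M+\m W$, where $\m W$ collects the Gaussians of length greater than $\ell$. Then
\[
\m A_T^{-1}=\m M^{-1}(\m I-\m W\m A_T^{-1}).
\]
By Lemma~\ref{lem:decay} and~\eqref{eq:entries}, the entries of $(\m M^{-1})_{XY}$ are at most $\Lambda\eta$. Let $X'$ be the complement of $Y$. It follows that $(\m A_T^{-1})_{XY}$ is within $\eps/3$ of $-(\m M^{-1})_{XX'}(\m W\m A_T^{-1})_{X'Y}$.

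The points of $X'$ lie in a cube of side $3D$, which is covered by $\lceil3D/\ell\rceil^d=O(L^{3/2})^d$ cubes of side $\ell$. On each of these, the Taylor estimate in the proof of Lemma~\ref{lem:poly} approximates every column of $\m W$, with entrywise error $\eta$, by a polynomial of degree $O(L)$ in each variable. So the rows of $\m W$ indexed by $X'$ are within $N\eta$ of a matrix of rank $O(L^{5/2})^d$. This substitution costs at most $N\Lambda^2\eta\le\eps/3$.
\end{proof}

\section{Limits}\label{sec:limits}

We now examine the two restrictions in Theorem~\ref{thm:main}, namely low dimension and a radial kernel.

\subsection{High dimension}

The following reduction is in the style of the lower bounds of Backurs, Indyk and Schmidt~\cite{BIS17} for kernel regression.

\begin{lemma}\label{lem:seth}
Assume SETH. For every $\delta>0$ there is a constant $C$ such that the Kernel LogDet problem cannot be solved in time $n^{2-\delta}L^{O(1)}$ for Gaussian kernels in dimension $d=\lceil C\log n\rceil$.
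\end{lemma}

\begin{proof}
Under SETH, there is a $C$ such that no algorithm decides in time $O(n^{2-\delta/2})$ whether two sets $U,V\subseteq\{0,1\}^d$ of size $n$ contain an orthogonal pair~\cite{Wil05}. Map $\m u\in U$ to the point with coordinates $2-2u_k$, and $\m v\in V$ to the point with coordinates $1+2v_k$. The squared distance between the two points is $d+8\langle\m u,\m v\rangle$. Take $\varphi(u)=n^{-u}$ and $\Sig=\m I$. With $\m Z=\m A_{UU}^{-1/2}\m K_{UV}\m A_{VV}^{-1/2}$,
\[
\logdet(\m A_{UU})+\logdet(\m A_{VV})-\logdet(\m A)=-\logdet(\m I-\m Z\m Z^\top).
\]
The eigenvalues of $\m A_{UU}$ and $\m A_{VV}$ lie in $[1,n+1]$. If there is an orthogonal pair, the right side is at least $\|\m Z\|_F^2\ge n^{-2d-2}/4$. Otherwise it is at most $2\|\m Z\|_F^2\le2n^{-2d-14}$. Three log determinants with error $\eps=n^{-2d-2}/30$ distinguish the cases, and for this accuracy $L=O(\log^2n)$.
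\end{proof}

\subsection{Kernels that are not radial}

Since the points are arbitrary, Theorem~\ref{thm:main} applies after any change of coordinates. This covers a separate length scale for each coordinate, for example. It does not cover sums of Gaussians of very different shapes, and such sums can encode arbitrary graphs.

Given a connected bipartite graph with $v$ vertices and $n$ edges, place a point at $(i,k)$ for each edge from left vertex $i$ to right vertex $k$. Use the kernel $\frac12e^{-t(x_1-x_1')^2}+\frac12e^{-t(x_2-x_2')^2}$. Up to entrywise error $e^{-t}$, the matrix $2\m K$ is the Gram matrix of the columns of the vertex--edge incidence matrix. The nonzero eigenvalues of that Gram matrix are those of the graph Laplacian. They are at least $v^{-2}$, and their product is $v$ times the number of spanning trees. So for $\sigma^2=\eps/v^3$ and a suitable $t=O(\log(v/\eps))$, the determinant of $\m K+\sigma^2\m I$ gives the number of spanning trees within a factor $1+O(\eps)$.

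An extension of Theorem~\ref{thm:main} to this kernel would thus count spanning trees in nearly linear time, with polylogarithmic dependence on $1/\eps$. We know of no such algorithm; see~\cite{LY26} for recent progress on that problem.

\section{Conclusions}

For general SPD matrices, fast approximations of the log determinant pay polynomially for the condition number and for the accuracy. We have shown that neither cost is necessary for Gaussian process covariance matrices in fixed dimension. For every Schoenberg function and every set of points, the likelihood can be computed deterministically in nearly linear time and maintained in polylogarithmic time per update. Our results do not apply to general sparse SPD matrices. It also remains open how far the exponent of $L$ can be reduced, and whether a version of the algorithm is competitive in practice.

\end{document}
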